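# Doping-induced ferromagnetic correlations at arbitrarily weak repulsion in a frustrated Fermi-Hubbard model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Particle doping can reverse the sign of short-range spin correlations in the square-to-triangular Hubbard model, as seen with a quantum gas microscope at $U/t\approx9$ [1]. The theory of this reversal has rested on few-dopant arguments and on numerics at selected parameters. Here we prove a closed formula for the spin correlation at any fixed distance, to leading order in the density $\rho=2-n$ of holes in the band insulator. It holds in the thermodynamic limit, uniformly in $0\le U\le\infty$, from zero temperature up to any fixed multiple of the Fermi temperature. For every $U>0$ and small $\rho$, nearest-neighbour correlations are ferromagnetic if $t'/t>1/2$ and antiferromagnetic if $t'/t<1/2$. On the triangular lattice they approach $3\rho^2/16$, whatever the value of $U>0$, and change sign at $U\simeq5.46\,t/\ln(1/\rho)$. Near the empty lattice they are antiferromagnetic for every $t'$. The magnetization per carrier tends to zero in all these cases.

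## Introduction

A diagonal tunnelling $t'$ frustrates the square-lattice Hubbard model and removes its particle-hole symmetry. Xu et al. [1] measured the effect on the spin correlation $C_{\mathbf d}=4\langle S^z_{0}S^z_{\mathbf d}\rangle$. In the triangular geometry, at $U/t\approx9$ and $T/t\approx0.4$, nearest-neighbour correlations stayed antiferromagnetic under hole doping and became ferromagnetic above about 20% particle doping. Later experiments imaged the magnetic polarons around single dopants [2, 3].

Analytic explanations start from one dopant or from high temperature [4–7]. At finite doping, the reversal has been reproduced by DMRG on cylinders [8] and by diagrammatic Monte Carlo at $T/t=0.5$ [9]. Close to full filling, two holes in a band with degenerate minima are known to form a triplet [10, 11]. Li et al. [12] noted that such minima appear at $t'/t=1/2$ and reported a dilute ferromagnet near this point. Wang and Pieri [13], using Kanamori's $T$-matrix approximation [14], attributed that phase to finite size. Rigorous work on dilute Fermi gases has determined energies [15, 16] and correlations in weak-coupling regimes [17]. We know of no published proof of the reversal at fixed $U$, positive carrier density and zero temperature.

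In this work we give such a proof near full filling, and we find the amplitude of the correlation and the line on which it changes sign.

The model is defined on the torus $\Lambda=(\mathbb Z/L\mathbb Z)^2$, with $t>0$ and $t'\ge0$, by

$$H=-\sum_{x,\sigma}\Big[\big(t\,c^\dagger_{x+(1,0),\sigma}+t\,c^\dagger_{x+(0,1),\sigma}+t'c^\dagger_{x+(1,1),\sigma}\big)c_{x\sigma}+\text{h.c.}\Big]+U\sum_xn_{x\uparrow}n_{x\downarrow}.$$

Near the empty lattice the *carriers* are the particles, with density $\rho=n$. Near full filling they are the holes, with density $\rho=2-n$. The transformation $c\to c^\dagger$ reverses the tunnellings and preserves $U$ and $C_{\mathbf d}$. From now on $c$ annihilates a carrier, and the state is $\Gamma\propto e^{-K/T}$ with

$$K=\sum_{k,\sigma}(\varepsilon(k)-\mu)n_{k\sigma}+U\sum_xn_{x\uparrow}n_{x\downarrow},$$

$$\varepsilon(k)=\pm\big[2t\cos k_1+2t\cos k_2+2t'\cos(k_1+k_2)\big]+\text{const}.$$

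The upper sign applies to holes, and the constant makes $\min\varepsilon=0$. The cases $T=0$ and $U=\infty$ are limits at fixed $L$ and $\mu$.

We call the minima of $\varepsilon$ *valleys*. Let $m$ be their number, and let $\nu$ be the band-edge density of states per site, spin and valley.

| Regime | Valleys | $(4\pi\nu)^{-2}$ |
|---|---|---|
| $n\to0$, any $t'$ | $(0,0)$ | $t(t+2t')$ |
| $n\to2$, $t'<t/2$ | $(\pi,\pi)$ | $t(t-2t')$ |
| $n\to2$, $t'>t/2$ | $\pm\mathbf Q=\pm(q,q)$, $\cos q=-t/2t'$ | $t^2\sin^2q$ |

Indeed, for $t'\ge t/2$ the hole dispersion is $|t'(1+e^{i(k_1+k_2)})+te^{ik_1}|^2/t'$. For $t'<t/2$ it is a convex combination of the cases $t'=0$ and $t'=t/2$. The last column is the determinant of the quadratic form of $\varepsilon$ at a valley. We exclude the degenerate point $t'=t/2$ for holes.

## Antiferromagnetic to Ferromagnetic Reversal

For a valley $v$, and with $\theta=\mathbf Q\cdot\mathbf d$ in the two-valley case, define

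$$g=\tfrac12\nu U\ln\frac1\rho,\qquad a_{\mathbf d}=\int\!\frac{d^2p}{(2\pi)^2}\frac{1-\cos p\cdot\mathbf d}{\varepsilon(v+p)+\varepsilon(v-p)}>0,\qquad b_{\mathbf d}=\int\!\frac{d^2k}{(2\pi)^2}\frac{\cos\theta-\cos k\cdot\mathbf d}{2\varepsilon(k)}.$$

Both integrals run over the Brillouin zone and converge absolutely.

**Theorem.** *Fix one of the three regimes, the ratio $t'/t$, a displacement $\mathbf d\neq0$ and a number $\gamma>0$. Let $E=\max(\mu,T)$ tend to $0^+$, with $\mu\ge-\gamma T$ and $L\ge t/E$. The following hold uniformly in these parameters and in $U\in[0,\infty]$.*

*(a) The density satisfies $\rho\asymp E/t$, and $\langle|N_\uparrow-N_\downarrow|\rangle=o(\rho L^2)$.*

*(b) With one valley,*

$$C_{\mathbf d}=-\frac{\rho^2}{2}\Big(\frac{1+Ua_{\mathbf d}}{1+g}\Big)^2(1+o(1)).\tag{1}$$

*(c) With two valleys,*

$$C_{\mathbf d}=\frac{\rho^2}{4}\Big[\sin^2\theta-\mathcal S_{\mathbf d}+o\big(\sin^2\theta+\mathcal S_{\mathbf d}\big)\Big],\qquad \mathcal S_{\mathbf d}=\Big(\frac{1+Ua_{\mathbf d}}{1+g}\Big)^2+\Big(\frac{\cos\theta+Ub_{\mathbf d}}{1+2g}\Big)^2.\tag{2}$$

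The condition $\mu\ge-\gamma T$ says that $T$ is at most a fixed multiple of the Fermi temperature. Since $L$ is only bounded below, the thermodynamic limit may be taken first. The proof is given in Methods.

The terms of Eq. (2) have a simple meaning. Two carriers from opposite valleys in a spin triplet have relative wavefunction $\sin(\mathbf Q\cdot\mathbf r)$, which vanishes on site and does not feel $U$. The singlets do feel $U$, and two-dimensional scattering suppresses them logarithmically. The coupling is $g$ within one valley and $2g$ between valleys. Factorization into two-body scattering states is familiar from contact theory [18]. The main task is to prove it in the many-body state.

For fixed $U>0$ we have $\mathcal S_{\mathbf d}\to0$. Hence, for $t'>t/2$,

$$\frac{C_{(1,0)}}{\rho^2}\to\frac14\Big(1-\frac{t^2}{4t'^2}\Big),\qquad\frac{C_{(1,1)}}{\rho^2}\to\frac{t^2}{4t'^2}\Big(1-\frac{t^2}{4t'^2}\Big).\tag{3}$$

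Both limits are positive and independent of $U$, and both equal $3/16$ at $t'=t$. For $t'<t/2$, Eq. (1) makes both correlations negative. The threshold $t'/t=1/2$ is therefore sharp.

Uniformity in $U$ also locates the reversal. Since $U/(1+g)\to0$, we have $\mathcal S_{\mathbf d}=(1+g)^{-2}+\cos^2\theta\,(1+2g)^{-2}+o(1)$, and the main term decreases strictly with $g$.

**Corollary.** *Suppose there are two valleys and $\sin\theta\ne0$. Let $g_{\mathbf d}\ge0$ solve*

$$\sin^2\theta=\frac1{(1+g)^2}+\frac{\cos^2\theta}{(1+2g)^2}.$$

*For every $c>0$ and all small enough $E$, $C_{\mathbf d}>0$ if $g\ge g_{\mathbf d}+c$, and $C_{\mathbf d}<0$ if $g\le g_{\mathbf d}-c$.*

For nearest neighbours on the triangular lattice, $\cos^2\theta=1/4$ and $g_{\mathbf d}=0.2508\ldots$ The reversal then takes place at

$$U_c=\frac{4\sqrt3\,\pi g_{\mathbf d}+o(1)}{\ln(1/\rho)}\,t\approx\frac{5.46\,t}{\ln(1/\rho)}.\tag{4}$$

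## Particle-Hole Asymmetry

Near the empty lattice there is one valley for every $t'$. At fixed $U>0$, Eq. (1) becomes

$$C_{\mathbf d}\simeq-\frac{2\rho^2\,(1/U+a_{\mathbf d})^2}{\nu^2\ln^2\rho}.$$

On the triangular lattice, the nearest-neighbour correlations at fillings $\rho$ and $2-\rho$ thus have opposite signs. The ferromagnetic one is larger by a factor of order $\ln^2\rho$.

The two diagonals also behave differently. By Eq. (3), $C_{(1,1)}/C_{(1,0)}\to(t/t')^2$, and the limit of $C_{(1,1)}/\rho^2$ is largest at $t'/t=1/\sqrt2$. Along the other diagonal $\theta=0$, so Eq. (2) gives $C_{(1,-1)}\simeq-\rho^2\mathcal S_{(1,-1)}/4<0$.

Xu et al. observed the same qualitative pattern under particle doping [1]. The asymmetry was strong for $t'/t>0.5$, the ferromagnetic $C_{(1,1)}$ was largest at intermediate anisotropy, and $C_{(1,-1)}$ turned antiferromagnetic. Their data have $\rho\gtrsim0.4$, so no quantitative comparison is implied.

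## Discussion and Outlook

The reversal needs neither strong coupling nor a van Hove singularity. Two valleys and any positive repulsion suffice. It also does not signal a polarized state. Part (a) excludes a finite polarization in the dilute limit at every fixed $t'\ne t/2$, as argued in Refs. [10, 13].

The theorem is asymptotic and its errors decay slowly. It gives no numerical range of $\rho$, and it does not establish the measured threshold of 20% at $U/t\approx9$. The point $t'=t/2$ and temperatures far above the Fermi temperature remain open. The predictions (3) and (4) can be examined at the edge of a band-insulating core in existing simulators.

## Methods

The proof has three parts. Lemmas 1, 2 and 4 show that pairs are distributed as in the free gas on lengths comparable to the carrier spacing, up to logarithmic factors. Lemma 3 shows that a third carrier is rarely nearby. Lemmas 5 and 6 then solve the two-body problem at short distance.

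### Conventions

Set $t=1$. All estimates are uniform, so we may assume $T>0$ and $U<\infty$. We argue along an arbitrary admissible sequence with $E\to0$. Constants in $\lesssim$ and $O(\cdot)$ depend only on $t'$, $\gamma$ and $\mathbf d$. Put

$$\lambda=\ln(1/E),\qquad\zeta=\lambda^{-1/12},\qquad\kappa=E\lambda^2,\qquad\ell=\kappa^{-1/2}.$$

A quantity is *negligible* if it is $O(E^N)$ for every $N$, as $e^{-c\lambda^2}$ is. Let $f(\omega)=(1+e^{\omega/T})^{-1}$, and let $|x|$ denote distance from the origin on the torus.

The function $\varepsilon(k)$ is comparable to the squared distance from $k$ to the valleys. Counting grid points between ellipses on a torus of side $l$ gives

$$l^{-2}\#\{k:\varepsilon(k)\le y\}=m\nu y+O(y^{3/2}+y^{1/2}/l+l^{-2}).\tag{5}$$

For $l=L$ and $y\ge E$ this is $O(y)$.

Let $h\ge0$ be the real symmetric matrix with symbol $\varepsilon$. For a real function $w$, let $|\nabla w|(x)$ be its largest change in one hop from $x$. For a scalar or Hilbert-space-valued function $\phi$, the localization identity reads

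$$\langle w\phi,hw\phi\rangle-\operatorname{Re}\langle w^2\phi,h\phi\rangle=-\tfrac12\sum_{x,y}h_{xy}(w_x-w_y)^2\langle\phi_x,\phi_y\rangle=O\big(\||\nabla w|\phi\|^2\big).\tag{6}$$

### Distance from the free gas

Let $\Gamma_0$ be the Gibbs state at $U=0$ with the same $\mu$ and $T$.

**Lemma 1.** *The relative entropy satisfies $T\,S(\Gamma|\Gamma_0)\lesssim\zeta E^2L^2$.*

*Proof.* Let $\mathcal P=TL^{-2}\ln\operatorname{Tr}e^{-K/T}$, and let $\mathcal P_0$ be its value at $U=0$. The interaction is nonnegative, so $TS(\Gamma|\Gamma_0)\le L^2(\mathcal P_0-\mathcal P)$. By (5), the free pressure on a torus of side $l\ge E^{-1/2}$ is

$$2m\nu\int_0^\infty yf(y-\mu)\,dy+O(E^{5/2}+E^{3/2}/l).\tag{7}$$

We bound $\mathcal P$ from below with Jastrow states in boxes, as in Ref. [15].

Put $R=\lambda^{1/6}$ and $l=\lceil RE^{-1/2}\rceil$. The torus of side $l$ has $O(R^3)$ modes with $\varepsilon\le RE$. Let $\Psi$ be a normalized $N$-particle state built from them. Then $N\lesssim R^3$, and the kinetic energy $H_0$ is $O(R^4E)$ on this subspace. In each coordinate, $\Psi$ is a sum of $O(R^3)$ plane waves. By Cauchy–Schwarz, any given value of $x_i-x_j$ therefore has probability $O(R^3/l^2)=O(RE)$. Define

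$$J=\min_{i<j}\varphi(x_i-x_j),\qquad\varphi(x)=\min\Big\{1,\frac{\ln(1+|x|)}{\ln(1+E^{-1/4})}\Big\},$$

with $J=1$ if $N\le1$. The state $J\Psi$ has no double occupancy, and the event $J<1$ has probability $O(R^7E^{1/2})$. Since $\sum_x|\nabla\varphi|^2\lesssim1/\lambda$, we have $\sum_i\||\nabla_iJ|\Psi\|^2\lesssim R^7E/\lambda$. So (6) gives

$$\langle J\Psi,H_0J\Psi\rangle\le\langle\Psi,H_0\Psi\rangle+\|(1-J^2)\Psi\|\,\|H_0\Psi\|+CR^7E/\lambda .$$

Thus $J$ is injective on the subspace and raises each Rayleigh quotient by $O(R^7E/\lambda)$ at most. By min–max, the same bound holds for the eigenvalues of the compressed Hamiltonian. The cost in pressure is $O(R^5E^2/\lambda)$.

Next we unfold the small torus, following Robinson [19]. Put $l'=\lceil l/\sqrt R\rceil$. Using sine ramps, choose a real $\chi$ supported in a square of side $l+l'$, with $|\nabla\chi|\lesssim1/l'$ and $\sum_{z\in\mathbb Z^2}\chi(x+lz)^2=1$. Multiplying a periodic function by $\chi$ is an isometry, and its tensor powers create no double occupancy. By (6) it raises the energy per particle by $O(E/R)$, which amounts to lowering $\mu$ by $O(E/R)$.

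Pack $\Lambda$ with disjoint copies of the square and leave the remainder empty. In each square take the Gibbs state of $K$ compressed to the subspace just constructed. Tunnelling between squares has zero expectation, because each factor commutes with its particle number. The Gibbs variational principle gives

$$\mathcal P\ge\mathcal P_0-CE^2\big(R^{-1/2}+R^5/\lambda\big).$$

The term $R^{-1/2}=\zeta$ covers the lost area, the shift of $\mu$, the error in (7) and the discarded modes. Also $R^5/\lambda\le\zeta$. ∎

### One-particle occupations

Write $\xi_k=\varepsilon(k)-\mu$, $f_k=f(\xi_k)$ and $n_k=\langle n_{k\sigma}\rangle$. Let $e_k$ be $T$ times the relative entropy of the Bernoulli law $n_k$ with respect to $f_k$. Let $\bar n_k=n_k$ if $\xi_k>0$, and $\bar n_k=1-n_k$ otherwise. Then

$$L^{-2}\sum_ke_k\lesssim\zeta E^2,\qquad|\xi_k|\bar n_k\le2e_k+2Te^{-|\xi_k|/2T}.\tag{8}$$

The first bound follows from Lemma 1 and subadditivity of entropy, since $\Gamma_0$ is a product over modes. For $\xi_k>0$, the second is the variational inequality $e_k/T\ge an_k-\ln(1-f_k+f_ke^a)$ at $a=\xi_k/2T$. The case $\xi_k\le0$ is symmetric. In particular,

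$$\varepsilon(k)\,n_k\lesssim e_k+Ee^{-\varepsilon(k)/4E}\qquad\text{if }\varepsilon(k)\ge2E.\tag{9}$$

Give operators the inner product $(A,X)=\langle A^\dagger X+XA^\dagger\rangle$. In an eigenbasis of $K$ with eigenvalues $K_i$, let $F$ multiply the matrix element $A_{ij}$ by $f(K_j-K_i)$. Then $F$ is self-adjoint, $0<F<1$, and

$$\langle A^\dagger X\rangle=(FA,X).\tag{10}$$

The operator $c_k=c_{k\uparrow}$ is a unit vector for this inner product. Put $\Delta_k=(c_k,(F-f_k)^2c_k)$, which vanishes at $U=0$.

**Lemma 2.** *$L^{-2}\sum_k\big(|n_k-f_k|+\Delta_k\big)=o(E)$.*

*Proof.* Passing to subsequences, we may assume that $T/E\to0$ or that $T\gtrsim E$.

Suppose $T/E\to0$. By (5) and (8), $L^{-2}\sum|\xi_k|\bar n_k\lesssim\zeta E^2+TE=o(E^2)$. For any fixed $c>0$, the modes with $|\xi_k|\le cE$ form a fraction $O(cE)+o(E)$. Hence $L^{-2}\sum\bar n_k=o(E)$. The same holds for the free analogue $\bar f_k$. Both $|n_k-f_k|$ and $\Delta_k$ are at most $n_k(1-f_k)+f_k(1-n_k)\le\bar n_k+\bar f_k$, which settles this case.

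Suppose $T\gtrsim E$, and fix $M\ge2$. By Pinsker's inequality $e_k\ge2T(n_k-f_k)^2$, the modes with $\varepsilon\le ME$ contribute $o(E)$ to $L^{-2}\sum|n_k-f_k|$. By (9) the others contribute $O(E/M)$. Since $M$ is arbitrary, this sum is $o(E)$.

For $\Delta_k$ we use the convexity behind the energy–entropy inequalities [20]. The function $\Theta(y)=y\ln\frac{y}{1-y}$ has $\Theta''\ge1$ on $(0,1)$, and $\Theta(f(\omega))=-\omega f(\omega)/T$. By (10),

$$(c_k,\Theta(F)c_k)=-\langle c_k^\dagger[c_k,K]\rangle/T=-(\xi_kn_k+v_k)/T,$$

where the interaction parts $v_k$ satisfy $\sum_kv_k=U\sum_x\langle n_{x\uparrow}n_{x\downarrow}\rangle\ge0$. Now expand $\Theta$ about $f_k$, where $\Theta'(f_k)=-\xi_k/T+1/(1-f_k)$. This gives

$$\tfrac12\Delta_k\le-\frac{v_k}{T}+\frac{f_k-n_k}{1-f_k}.$$

Here $1-f_k\gtrsim1$, because $\mu/T$ is bounded. Summing over $k$ completes the proof. ∎

### Few-body bounds

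Let $\mathcal H$ be the space of Hilbert–Schmidt operators on Fock space, and let $\psi=\Gamma^{1/2}$. Then $\|A\psi\|^2=\langle A^\dagger A\rangle$. On $\mathcal H$ define the self-adjoint operator $\Omega X=[K,X]$, with positive and negative parts $\Omega_\pm\ge0$. Translations act by conjugation as unitaries $e^{iP\cdot z}$ that commute with $\Omega$.

In the eigenbasis of $K$, the Boltzmann weights give $\|1_{\Omega\le-y}A\psi\|^2\le e^{-y/T}\|A\|^2$. They bound the $\Omega^2$-weighted tail in the same way. With $\Pi=1_{\Omega\ge-\kappa}$ and $\|A\|\le1$, it follows that

$$(1-\Pi)A\psi\ \text{ is negligible},\qquad\|\Omega_-A\psi\|\le\kappa\|A\psi\|+\text{negligible}.\tag{11}$$

For $j\le4$ and fixed spins, put $\Phi_j(x_1,\dots,x_j)=c_{x_j\sigma_j}\cdots c_{x_1\sigma_1}\psi$. Commuting $K$ through the annihilators gives the exact equation

$$\Big(\Omega+\sum_{i=1}^jh_i-j\mu+W\Big)\Phi_j=0,\tag{12}$$

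$$W=U\sum_in_{x_i,-\sigma_i}+U\,\#\{i<i':x_i=x_{i'},\ \sigma_i\ne\sigma_{i'}\}\ge0 .$$

Here $h_i$ acts on $x_i$, and the number operators multiply from the left. We write $\Phi(x,y)=c_{y\downarrow}c_{x\uparrow}\psi$ for the pair amplitude.

At a single configuration, take the inner product of (12) with $\Phi_j$ and use (11). This gives the crude bounds

$$\|\Omega_+^{1/2}\Phi_j\|\lesssim1,\qquad U\|\Phi_j\|\lesssim1\ \text{ if }x_1=x_2,\ \sigma_1\ne\sigma_2.\tag{13}$$

**Lemma 3.** *We have $\sum_{|y|\le3\ell}\|\Omega_+^{1/2}\Phi(0,y)\|^2\lesssim\kappa^2$. Moreover, there is a constant $\alpha\in(0,1)$ such that, for $j\in\{3,4\}$, $\sigma_1\ne\sigma_2$ and $1\le R\le\ell$,*

$$U^2\sum_{|x_3|,\dots,|x_j|\le R}\|\Phi_j(0,0,x_3,\dots,x_j)\|^2\lesssim\kappa^2(R/\ell)^{2\alpha}.\tag{14}$$

*Proof.* We use weights in the manner of Agmon [21]. Let $r=\sum_{i\ge2}|x_i-x_1|$, $w=(1+r)^{-\alpha}e^{-r/\ell}$ and $\Xi=w\Phi_j$. For $j\le2$ we take $\alpha=0$. Norms of functions include the sum over all positions, divided by $L^2$. Negligible additive terms are omitted in this proof.

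We have $|\nabla w|\lesssim w\,(\alpha/(1+r)+1/\ell)$. Pair (12) with $w^2\Phi_j$, and use (6), (11) and $W\ge0$. The result is

$$\Big\langle\Xi,\Big(\sum_ih_i+\Omega_+\Big)\Xi\Big\rangle\lesssim\kappa\|\Xi\|^2+\alpha^2\|\Xi/(1+r)\|^2.$$

For $j\ge3$ we have the Hardy inequality

$$\|\Xi/(1+r)\|^2\lesssim\langle\Xi,(h_2+h_3+L^{-2})\Xi\rangle.$$

To see this, fix all variables except $(x_2,x_3)$. Split the function into at most four pieces, according to the valleys nearest to its two momenta. Multiply each piece by the plane wave that moves the grid point nearest to its valley pair to the origin. Its Dirichlet energy is then bounded by a constant times the right side. Cut it off smoothly at distance of order $L$ from $(x_1,x_1)$. Finally apply the inequality $\sum|\phi|^2/(1+|x|)^2\le C\sum|\nabla\phi|^2$, valid for finitely supported $\phi$ on $\mathbb Z^4$ [22].

Fix $\alpha>0$ small enough that the $\alpha^2$ term can be absorbed. For this $\alpha$, and also for $\alpha=0$,

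$$\Big\langle\Xi,\Big(\sum_ih_i+\Omega_+\Big)\Xi\Big\rangle+\||\nabla w|\Phi_j\|^2\le C_1\kappa\|\Xi\|^2.\tag{15}$$

It remains to bound $M_j(\alpha)=\|\Xi\|^2$. By (15), at least half of this norm lies in the subspace $h_j\le2C_1\kappa$. That subspace contains $O(\kappa L^2)$ plane waves in the variable $x_j$. For each of them, the operator $L^{-1}\sum_{x_j}e^{-ik\cdot x_j}w\,c_{x_j\sigma_j}$ has squared norm $L^{-2}\sum_{x_j}w^2$. Therefore

$$M_j(\alpha)\lesssim\kappa L^{-2}\sum_{x_1,\dots,x_j}w^2\|\Phi_{j-1}\|^2\lesssim\kappa\,\ell^{2-2\alpha}M_{j-1}(0).$$

We have $\kappa\ell^2=1$, and $M_1(0)=\rho/2\lesssim\kappa$ by Lemma 2 and (5). Hence $M_j(\alpha)\lesssim\kappa\ell^{-2\alpha}$. The first claim now follows from (15) with $j=2$.

For the second, let $\Xi'$ be the restriction of $\Xi$ to $x_1=x_2$, where $W\ge U$. Multiply (12) by $w$ and pair it with $\Xi'$. This gives

$$U\|\Xi'\|\lesssim\|\Omega_-\Xi\|+\Big\|\sum_ih_i\Xi\Big\|+\||\nabla w|\Phi_j\|+\kappa\|\Xi\|\lesssim\kappa^{1/2}\|\Xi\|.$$

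In the last step we used (11), (15) and $h^2\lesssim h$. On the region summed in (14) we have $w\gtrsim R^{-\alpha}$, so (14) follows. ∎

### The smoothed pair amplitude

Choose

$$B=4+10/\alpha>14,\qquad\tau=\ell^2\lambda^{-B},\qquad\tau_1=\ell^2\lambda^{-4}.$$

Let $p_u(x)$ be the kernel of $e^{-uh}$. For $\tau_*\in\{\tau,\tau_1\}$ and $0\le u\le\tau_*$,

$$\|p_u\|_2^2\lesssim\frac1{1+u},\qquad\sum_{|x|>\lambda^2\sqrt{\tau_*}}|p_u(x)|\ \text{ is negligible}.\tag{16}$$

The first bound follows from (5). The second is Davies' argument [23]. With $w=e^{|x|/\sqrt{\tau_*}}$, Eq. (6) gives $\partial_u\|wp_u\|_2^2\lesssim\|wp_u\|_2^2/\tau_*$. So $\|wp_u\|_2\lesssim1$, and Cauchy–Schwarz bounds the tail.

Define $\Phi^u=e^{-u(h_x+h_y)}\Phi$. Divide the Brillouin zone into cells $Z_v$ according to the nearest valley, and put

$$a_{v\sigma}=L^{-1}\sum_{k\in Z_v}e^{-u\varepsilon(k)}c_{k\sigma},\qquad A^u_{vv'}=a_{v'\downarrow}a_{v\uparrow}\psi.$$

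From now on $x,y\in\{0,\mathbf d\}$. Replacing $e^{ik\cdot x}$ by $e^{iv\cdot x}$ in $Z_v$ changes a smoothed annihilator by $O(1/u)$ in operator norm. Also $\|a_{v\sigma}\|\lesssim u^{-1/2}$. Hence, for $u\in\{\tau,\tau_1\}$,

$$\Phi^u(x,y)=\sum_{v,v'}e^{i(v\cdot x+v'\cdot y)}A^u_{vv'}+O(u^{-3/2}).\tag{17}$$

**Lemma 4.** *For valleys $v,v',w,w'$,*

$$A^\tau_{vv'}-A^{\tau_1}_{vv'}=o(E),\qquad\langle A^\tau_{vv'},A^\tau_{ww'}\rangle=\delta_{vw}\delta_{v'w'}\Big(\frac{\rho}{2m}\Big)^2+o(E^2).$$

*Moreover, the vector $Y(x,y)=e^{-\tau(\Omega-2\mu)}\Pi\,\Phi^\tau(x,y)$ equals $\Phi^\tau(x,y)+o(E)$.*

*Proof.* Fix $M\ge2$. Let $\tilde a_{v\sigma}$ be $L^{-1}\sum c_{k\sigma}$, summed over $k\in Z_v$ with $\varepsilon(k)\le ME$. Put $\tilde A_{vv'}=\tilde a_{v'\downarrow}\tilde a_{v\uparrow}\psi$.

For $u\in\{\tau,\tau_1\}$, split $a_{v\sigma}=\sum_{i\ge0}a^{(i)}$. Here $a^{(0)}$ contains the modes with $\varepsilon\le ME$, and $a^{(i)}$ contains the shell $2^{i-1}ME<\varepsilon\le2^iME$. Then $\|a^{(i)}\|^2\lesssim2^iME$. Also $\|a^{(0)}-\tilde a\|=o(E^{1/2})$, because $uE\to0$. For $i\ge1$, Eq. (9) gives

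$$2^iME\,\|a^{(i)}\psi\|^2\lesssim e^{-2^iMEu}\Big(L^{-2}\sum_{\text{shell }i}e_k+E^2e^{-2^iM/16}\Big).$$

In each product of two pieces, anticommute so that the larger index acts first. Bound the other factor by its operator norm. The terms with larger index $i$ then have total norm at most a constant times the square root of the right side above. Since $\sum_ie^{-2^iMEu}\lesssim\ln\lambda$, Cauchy–Schwarz and (8) yield

$$\|A^u_{vv'}-\tilde A_{vv'}\|\lesssim E(\zeta\ln\lambda)^{1/2}+Ee^{-M/16}+o(E).\tag{18}$$

We compute the inner products of the $\tilde A$ by a stable form of Gaudin's proof of Wick's theorem [24]. Let $X=\tilde a^\dagger_{v'\downarrow}\tilde a_{w'\downarrow}\tilde a_{w\uparrow}$, so that $(X,X)\lesssim(ME)^3$. By (10),

$$\langle\tilde A_{vv'},\tilde A_{ww'}\rangle=(F\tilde a_{v\uparrow},X).$$

Replace each $Fc_k$ by $f_kc_k$. The errors for different $k$ are orthogonal by translation invariance. Their sum thus has squared norm at most $L^{-2}\sum\Delta_k=o(E)$. The anticommutation relations then give

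$$\langle\tilde A_{vv'},\tilde A_{ww'}\rangle=\delta_{vw}\delta_{v'w'}\Big(L^{-2}\sum f_k\Big)\Big(L^{-2}\sum n_k\Big)+o(E^2),$$

with the sums over the modes of $\tilde a_v$ and $\tilde a_{v'}$ respectively. By Lemma 2 and the symmetry $k\to-k$, each bracket equals $\rho/2m+o(E)+O(Ee^{-M/4})$. Letting $E\to0$ and then $M\to\infty$ proves the first two claims.

For the last claim, note that on the range of $\Pi$

$$|e^{-\tau(\Omega-2\mu)}-1|\lesssim\min\{1,\ \tau\kappa+(\tau\Omega_+)^{1/2}\}.$$

By (17) and the first claim, we may replace $\Phi^\tau$ by $\Phi^{\tau_1}$, whose norm is $O(E)$. By (13) and (16), the two kernels in $\Phi^{\tau_1}$ may be cut off at distance $\ell$. Cauchy–Schwarz in each variable and Lemma 3 give

$$\|\Omega_+^{1/2}\Phi^{\tau_1}(x,y)\|\lesssim\ell\,\|p_{\tau_1}\|_2^2\,\kappa\lesssim\lambda^4\kappa^{3/2}.$$

The error is therefore $O(\tau\kappa E+\lambda^{6-B/2}E)+o(E)=o(E)$. ∎

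### Two-body scattering

Put $I(\omega)=\int_0^\tau e^{-u\omega}du>0$. On the range of $\Pi$ define the commuting operators

$$G(x,y)=L^{-2}\sum_ke^{i(P-k)\cdot x+ik\cdot y}\,I\big(\varepsilon(k)+\varepsilon(P-k)+\Omega-2\mu\big).$$

They satisfy $G(x,y)=G(y,x)$ and $|G(x,y)|\le G_0:=G(0,0)$.

**Lemma 5.** *$\Phi(x,y)=Y(x,y)-G(x,y)\,U\Pi\Phi(0,0)+O(E\lambda^{-2})$.*

*Proof.* Let $\mathcal L=h_x+h_y+\Omega-2\mu$. Insert (12) into $1=e^{-\tau\mathcal L}+\int_0^\tau e^{-u\mathcal L}\mathcal L\,du$ to get

$$\Pi\Phi=e^{-\tau\mathcal L}\Pi\Phi-\int_0^\tau e^{-u\mathcal L}\,\Pi\,U(\delta_{xy}+n_{x\downarrow}+n_{y\uparrow})\Phi\,du .$$

The first term is $Y$. Since $\Phi(z,z)=e^{iP\cdot z}\Phi(0,0)$, the $\delta_{xy}$ term is the stated term with $G$. The other two terms are alike, so we estimate the one with $n_{x\downarrow}$.

The operator $e^{-u(\Omega-2\mu)}\Pi$ is uniformly bounded for $u\le\tau$. It therefore suffices to bound

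$$Z_u=\sum_{x'}p_u(x-x')X_{x'},\qquad X_{x'}=U\sum_{y'}p_u(y-y')\,n_{x'\downarrow}\Phi(x',y').$$

By (13) and (16), we may restrict both sums to distance $s=\lambda^2\sqrt\tau$ from $x$ and $y$. The $n_{x'\downarrow}$ are commuting projections, and $n_{x'\downarrow}X_{x'}=X_{x'}$. Hence $\langle X_{x'},X_{x''}\rangle=\langle n_{x''\downarrow}X_{x'},n_{x'\downarrow}X_{x''}\rangle$, and so

$$\|Z_u\|^2\le\sum_{x'}p_u(x-x')^2\sum_{x''}\|n_{x''\downarrow}X_{x'}\|^2\le\|p_u\|_2^4\,\max_{x'}\,U^2\sum_{x'',y'}\|n_{x''\downarrow}n_{x'\downarrow}\Phi(x',y')\|^2 .$$

The last norm is that of an amplitude $\Phi_3$ if $x''=x'$, and of an amplitude $\Phi_4$ otherwise. In both cases two opposite spins sit at $x'$, and the other points lie within $3s\le\ell$ of it. So (14) and (16) give $\|Z_u\|\lesssim\kappa(s/\ell)^\alpha/(1+u)$. Integration over $u$ yields

$$\lambda\kappa(s/\ell)^\alpha=E\lambda^{3+\alpha(2-B/2)}=E\lambda^{-2}.$$

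Finally, $\Phi-\Pi\Phi$ is negligible by (11). ∎

A *channel* is a value $P_0=v+v'$ modulo $2\pi$. Let $n_0$ be the number of ordered valley pairs with that sum, and let $z_0=\frac12(e^{iv\cdot\mathbf d}+e^{iv'\cdot\mathbf d})$. The channels are listed below, together with a constant $\beta_0$.

| Channel | $n_0$ | $z_0$ | $\beta_0$ |
|---|---|---|---|
| $P_0=2v$, one for each valley | $1$ | $e^{iv\cdot\mathbf d}$ | $e^{iv\cdot\mathbf d}a_{\mathbf d}$ |
| $P_0=\mathbf Q-\mathbf Q=0$, if $m=2$ | $2$ | $\cos\theta$ | $b_{\mathbf d}$ |

For $m=2$ the three channels are distinct, because $\pi/2<q<\pi$. Put $\eta=\lambda\tau^{-1/2}$. Let $\mathcal H_{P_0}$ be the spectral subspace on which $|P-P_0|\le2\eta$ and $-\kappa\le\Omega\le\eta^2$.

**Lemma 6.** *On $\mathcal H_{P_0}$, in operator norm,*

$$G_0=\tfrac12n_0\nu\lambda+O(\ln\lambda),\qquad z_0G_0-G(0,\mathbf d)=\beta_0+o(1).$$

*Proof.* The function $\mathcal E(k)=\varepsilon(k)+\varepsilon(P_0-k)$ has $n_0$ zeros. At each of them its quadratic form is twice that of $\varepsilon$. Let $D(k)$ be the distance to these zeros, so that $\mathcal E\asymp D^2$. Fix a large constant $C_2$.

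Where $D\le C_2\eta$ we have $I\lesssim\min(\tau,1/\varepsilon(k))$. By (5), this region contributes $O(\ln(\tau\eta^2))=O(\ln\lambda)$ to $G_0$.

Where $D>C_2\eta$, the argument of $I$ is $\mathcal E\,(1+O(\eta/D))$. Hence $I=1/\mathcal E+O(\eta/D^3)$. The grid spacing is $o(\eta)$, so this region contributes $\frac12n_0\nu\ln\eta^{-2}+O(1)$. Since $\ln\eta^{-2}=\lambda+O(\ln\lambda)$, the first formula follows.

By the symmetry $k\to P-k$, the difference $z_0G_0-G(0,\mathbf d)$ is the same sum with the extra factor

$$z_0-\tfrac12\big(e^{ik\cdot\mathbf d}+e^{i(P_0-k)\cdot\mathbf d}\big)+O(\eta).$$

The main part of this factor vanishes at the zeros of $\mathcal E$, so it is $O(D)$. The inner region and the error terms now contribute $O(\eta\lambda)=o(1)$. The rest is a Riemann sum for the absolutely convergent integral $\beta_0$. ∎

### Proof of the theorem

*Part (a).* Lemma 2 and (5) give $\rho=2m\nu T\ln(1+e^{\mu/T})+o(E)\asymp E$. In particular, $\ln(1/\rho)=\lambda+O(1)$.

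Put $X=N_\uparrow-N_\downarrow$ and $a=\zeta^{1/2}E$. The entropy inequality gives

$$a\langle|X|\rangle\le TS(\Gamma|\Gamma_0)+T\ln\operatorname{Tr}\Gamma_0\big(e^{aX/T}+e^{-aX/T}\big).$$

The main term of (7) has second $\mu$-derivative at most $2m\nu$. So the last term above is $O(T+L^2a^2+L^2E^{5/2})$. With Lemma 1 we obtain $\langle|X|\rangle\lesssim\zeta^{1/2}EL^2$.

*Parts (b) and (c).* Put $\Phi^\pm=\frac12[\Phi(0,\mathbf d)\pm\Phi(\mathbf d,0)]$, and define $Y^\pm$ in the same way. Spin-rotation invariance gives

$$C_{\mathbf d}=2\operatorname{Re}\langle S_0^+S_{\mathbf d}^-\rangle=-2\operatorname{Re}\langle\Phi(0,\mathbf d),\Phi(\mathbf d,0)\rangle=2\|\Phi^-\|^2-2\|\Phi^+\|^2.\tag{19}$$

Consider first the triplet amplitude $\Phi^-$. Since $G$ is symmetric, Lemma 5 gives $\Phi^-=Y^-+O(E\lambda^{-2})$. If $m=1$ or $\sin\theta=0$, then $e^{iv\cdot\mathbf d}$ is the same for all valleys. In that case (17) gives $Y^-=O(\tau^{-3/2})$, and so $\|\Phi^-\|\lesssim E\lambda^{-2}$. Otherwise (17) and Lemma 4 give

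$$\Phi^-=i\sin\theta\,\big(A^\tau_{-\mathbf Q,\mathbf Q}-A^\tau_{\mathbf Q,-\mathbf Q}\big)+o(E),\qquad2\|\Phi^-\|^2=\frac{\rho^2}{4}\sin^2\theta\,(1+o(1)).\tag{20}$$

For the singlet amplitude, solve Lemma 5 at $x=y=0$ for $\Pi\Phi(0,0)$ and substitute the result. The operator $G(0,\mathbf d)U(1+UG_0)^{-1}$ has norm at most one, so errors are not amplified. Thus

$$\Phi^+=Y^+-G(0,\mathbf d)\,U(1+UG_0)^{-1}Y(0,0)+O(E\lambda^{-2}).$$

The vector $e^{-\tau(\Omega-2\mu)}\Pi A^\tau_{vv'}$ lies in $\mathcal H_{v+v'}$ up to a negligible error. Indeed, momenta farther than $\eta$ from their valley, and frequencies above $\eta^2$, carry a factor $e^{-c\lambda^2}$.

Let $Y_{P_0}$ be the projection of $Y(0,0)$ onto $\mathcal H_{P_0}$. These vectors are mutually orthogonal. By Lemma 4, $\|Y_{P_0}\|^2=n_0(\rho/2m)^2(1+o(1))$. By (17), up to $O(\tau^{-3/2})$,

$$Y(0,0)=\sum_{P_0}Y_{P_0},\qquad Y^+=\sum_{P_0}z_0Y_{P_0}.$$

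Therefore

$$\Phi^+=\sum_{P_0}\frac{z_0+U\big(z_0G_0-G(0,\mathbf d)\big)}{1+UG_0}\,Y_{P_0}+O(E\lambda^{-2}).$$

By Lemma 6, the multiplier in channel $P_0$ equals

$$\frac{z_0+U\beta_0}{1+n_0g}+o\Big(\frac{1+U}{1+g}\Big).$$

Because $a_{\mathbf d}>0$, uniformly in $U$ we have

$$\frac{1+Ua_{\mathbf d}}{1+g}\asymp\frac{1+U}{1+g}\gtrsim\frac1\lambda .$$

All errors are thus small compared with the contribution of the channels $2v$, and

$$2\|\Phi^+\|^2=\frac{\rho^2}{2m^2}\sum_{P_0}n_0\Big|\frac{z_0+U\beta_0}{1+n_0g}\Big|^2(1+o(1)).\tag{21}$$

For $m=1$ this is the negative of the right side of (1). For $m=2$ it is $\frac14\rho^2\mathcal S_{\mathbf d}(1+o(1))$. When $m=1$ or $\sin\theta=0$, the triplet term is $O(E^2\lambda^{-4})$, which is small compared with (21). Inserting (20) and (21) into (19) proves (1) and (2). ∎
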